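\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}\def\bU{\mathbf U}
\def\bL{\mathbf L}\def\bN{\mathbf N}
\def\dual{^\vee}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rank}{rk}

\title{Integral sections of elliptic $K3$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex elliptic $K3$-surface has at most $5820$ sections
disjoint from the zero section, which answers a question of Shioda in
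characteristic zero. We also show that, if the Mordell--Weil lattice has
rank~$18$, its determinant is at least~$300$. Each bound is attained by
Shioda's icosahedral surface and by no other.
\end{abstract}

\maketitle

\section{Introduction}

Except in Remark~\ref{rem.p}, the ground field is~$\C$. An \emph{elliptic
$K3$-surface} is a $K3$-surface~$X$ with an elliptic fibration
$X\to\mathbb P^1$ and a zero section~$O$.

\subsection{The principal results}
A section of an elliptic surface is called \emph{integral} if it is disjoint
from~$O$. If a $K3$-surface is given by a minimal Weierstrass equation
\begin{equation}\label{eq.W}
y^2=x^3+A(u,v)x+B(u,v),
\end{equation}
where $A$ and $B$ are forms of degrees $8$ and~$12$, its integral sections are
the solutions of~\eqref{eq.W} in forms $x$, $y$ of degrees $4$ and~$6$. We
denote their number by $\iota(X)$.

The problem of counting integral sections was posed by
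T.~Shioda~\cite{Shioda:Groebner}, who solved it for rational elliptic
surfaces. There, the maximum is $240$, the number of roots in~$\bE_8$. He
asked for the maximum in the next case, that of $K3$-surfaces (see
\cite[Problem~0.1]{Ohashi}), and he found in~\cite{Shioda:MWL} that the surface
\begin{equation}\label{eq.X0}
X_0\colon\quad y^2=x^3+uv(u^{10}-11u^5v^5-v^{10})
\end{equation}
has $5820$ integral sections. Its singular fibers lie over the vertices of an
icosahedron, and its Mordell--Weil lattice has rank~$18$ and
determinant~$300$. To our knowledge, neither a better complex example nor a
matching upper bound has been found since. General bounds on kissing numbers
cannot give one: the laminated lattice $\Lambda_{18}$ is even, has no roots,
and has $7398$ vectors of square~$4$, see~\cite{CS}.

A related question is how small the determinant of a Mordell--Weil lattice of
the maximal rank~$18$ can be. N.~Elkies~\cite{Elkies:lectures} showed that
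$163$ is too small; this is the key step in his proof that rank~$18$ does not
occur over $\Q(t)$. More recently, he listed all even lattices of rank~$18$
and determinant~$163$, see~\cite{Elkies:163}.

We answer both questions.

\begin{theorem}[see \S\,\ref{proof.main}]\label{th.main}
For any elliptic $K3$-surface~$X$ one has $\iota(X)\le5820$. Equality holds if
and only if $X$ is isomorphic to~$X_0$ as an elliptic surface.
\end{theorem}

\begin{theorem}[see \S\,\ref{proof.det}]\label{th.det}
Assume that the Mordell--Weil lattice of an elliptic $K3$-surface~$X$ has
rank~$18$ and determinant~$D$. Then either $D=300$ and $X\cong X_0$, or
$D\ge307$.
\end{theorem}

Theorem~\ref{th.main} makes no assumption on the singular fibers or on the
Picard rank. Its inequality extends to surfaces of finite height in odd
characteristic, see Remark~\ref{rem.p}. Supersingular surfaces, such as the one
studied in~\cite{Ohashi}, are not considered here. The proofs do not use a
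computer.

\subsection{Contents of the paper}
In \S\,\ref{S.reduction}, we restate the problem in terms of square~$4$
vectors in a definite lattice~$W$. In \S\,\ref{S.theta}, we apply the circle
method of Rademacher and Zuckerman~\cite{RZ} to $\theta_W/\Delta$. (Formulas
of this type are familiar from the theory of Borcherds products,
cf.~\cite{Bruinier}.) The fact that $W$ comes from a $K3$-surface controls the
Gauss sums, and the resulting estimates leave only root free lattices of
rank~$18$ and determinant between $247$ and~$306$.

These lattices are treated in \S\,\ref{S.small}, where we embed them into
Niemeier lattices by the method of Kneser and Nishiyama~\cite{Nishiyama}. Root
free sublattices of Niemeier lattices were used to bound the number of curves
on a $K3$-surface by Degtyarev~\cite{Degtyarev}; for another way of ruling out
such sublattices, see~\cite{AEKS}. The two theorems are proved in
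\S\,\ref{S.proofs}.

\section{The reduction}\label{S.reduction}

Lattices are even, except for those defined as duals or projections. We write
$Q(v):=\frac12v^2$, and $\discr Y:=Y\dual\!/Y$ is the discriminant form,
see~\cite{Nikulin}. If $Y$ is positive definite, $r_k(Y)$ is the number of its
vectors of square~$k$; those of square~$2$ are the \emph{roots}. Root lattices
are positive definite, $\bU$ is the hyperbolic plane, and $[a,b,c]$ is the
binary lattice with Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$.

Let $\bL:=2\bE_8\oplus2\bU$ be the even unimodular lattice of signature
$(18,2)$. We call a positive definite lattice \emph{admissible} if it embeds
primitively into~$\bL$. This property is inherited by primitive sublattices.

\subsection{Sections as lattice vectors}\label{s.frame}
We use the following standard facts, see~\cite{SS}. Let $F$ be the class of a
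fiber of~$X$. Then $\NS(X)=(\Z O+\Z F)\oplus W(-1)$, where the first summand
is isomorphic to~$\bU$ and the \emph{frame}~$W$ is admissible. The components
of the fibers that are disjoint from~$O$ form a system of simple roots of~$W$.
Thus, the irreducible components of the root system of~$W$ correspond to the
reducible fibers. There are at most twelve of them, since the Euler
characteristic of~$X$ is~$24$.

If $W$ is root free, it is isomorphic to the Mordell--Weil lattice, and a
section $P\ne O$ has height $4+2P\cdot O$. In this case $\iota(X)=r_4(W)$. The
Mordell--Weil rank equals~$18$ if and only if $W$ is root free and
$\rank W=18$.

\begin{lemma}\label{lem.orbits}
The number $\iota(X)$ does not exceed the number of orbits of the Weyl group
of~$W$ on the set of square~$4$ vectors in~$W$.
\end{lemma}

\begin{proof}
For an integral section~$P$, the class $P-O-2F$ is orthogonal to $O$ and~$F$,
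has square~$-4$, and determines~$P$. It has nonnegative intersection with each
component of a fiber disjoint from~$O$. Hence, all these classes lie in one
closed Weyl chamber, which meets each orbit once.
\end{proof}

\subsection{Embeddings into Niemeier lattices}\label{s.embedding}
Let $W\subset\bL$ be admissible of rank~$18$. Then $W^\perp=T(-1)$, where $T$
is a positive definite binary lattice and $\discr T\cong\discr W$. Conversely,
by gluing~\cite{Nikulin}, a positive definite lattice of rank~$18$ is
admissible whenever it has the discriminant form of such a lattice~$T$.

Let $T'$ be a lattice in the genus of~$T$, primitively embedded into~$\bE_8$,
and let $K$ be its orthogonal complement. We call $K$ a \emph{partner} of~$W$.
It has rank~$6$, and $\discr K\cong-\discr W$. Therefore, $W$ and $K$ are the
orthogonal complements of each other in a Niemeier lattice~$\bN$, that is, an
even unimodular positive definite lattice of rank~$24$.

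A Niemeier lattice is determined by its root system, and all irreducible
components of the latter have the same Coxeter number~$h$. The root systems
with $3\le h\le8$ are (see \cite[Chapter~16]{CS})
\begin{equation}\label{eq.Niemeier}
12\bA_2,\quad8\bA_3,\quad6\bA_4,\quad4\bA_5+\bD_4,\quad6\bD_4,\quad
4\bA_6,\quad2\bA_7+2\bD_5,
\end{equation}
with $h=3,4,5,6,6,7,8$, respectively.

\section{The theta series}\label{S.theta}

\subsection{Notation}
Let $Y\subset\bL$ be a primitive positive definite sublattice of rank~$n$ and
determinant~$D$. Put $\nu:=13-\frac n2\ge4$ and
\[
E:=\frac{(2\pi)^{\nu+1}}{\Gamma(\nu+1)\sqrt D},\qquad
\Phi_\nu(m):=\sum_{j\ge0}\frac{(4\pi^2m)^j}{j!\,(\nu+1)\cdots(\nu+j)}.
\]
For $m\ge0$, the function $\Phi_\nu(m)$ increases with~$m$ and decreases
with~$\nu$. We need the following values, rounded up to two decimal places.
(The terms with $j\ge15$ contribute less than $10^{-3}$.)
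\begin{equation}\label{eq.values}
\begin{gathered}
\begin{array}{c|cccccccc}
m&1/16&1/9&1/4&3/8&0.51&5/8&7/8&1\\\hline
\Phi_4(m)&1.61&2.28&5.66&11.90&24.98&45.19&149.04&260.12
\end{array}\\
\Phi_{9/2}(1)\le190.46,\qquad\Phi_5(1)\le143.79.
\end{gathered}
\end{equation}

A vector $x\in Y\dual$ is \emph{short} if $m(x):=1-Q(x)>0$. In particular, $0$
is short. For $x\in Y\dual$, choose a vector $\tilde x\in\bL$ projecting
to~$x$. Let $p_d(x)$ be the proportion of the classes
$y\in Y^\perp\!/dY^\perp$ such that $Q(\tilde x+y)\equiv1\bmod d$, and put
\[
\sigma(x):=\sum_{d\ge1}p_d(x)d^{-3}\ge1.
\]

\subsection{Two Fourier coefficients}

\begin{proposition}\label{prop.theta}
With the sums running over the short vectors $x\in Y\dual$, one has
\begin{align}
24+r_2(Y)&=\frac E{\zeta(4)}\sum_x\sigma(x)\,m(x)^\nu,\label{eq.f0}\\
324+24r_2(Y)+r_4(Y)&=E\sum_x\bigl(\Phi_\nu(m(x))+\epsilon(x)\bigr)m(x)^\nu,
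\label{eq.f1}
\end{align}
where $|\epsilon(x)|<0.45$.
\end{proposition}

\begin{proof}
Write $e(t):=e^{2\pi it}$ and $q:=e(\tau)$, and let
$\theta:=\sum_{v\in Y}q^{Q(v)}$. Since $1/\Delta=q^{-1}+24+324q+\cdots$, the
left hand sides are the coefficients $f_0$ and $f_1$ of
$f:=\theta/\Delta=\sum f_lq^l$.

Let $a$ be prime to $c\ge1$, and let $a\bar a\equiv1\bmod c$. Consider the
Gauss sums
\[
G_{a,c}(x):=\sum_{v\in Y/cY}e\Bigl(\frac{aQ(v)+v\cdot x}c\Bigr),\qquad
x\in Y\dual.
\]
As $Y$ is primitive, $Y/cY$ is the annihilator of $Y^\perp\!/cY^\perp$ in
$\bL/c\bL$. Hence, denoting by $\operatorname{av}_y$ the average over
$y\in Y^\perp\!/cY^\perp$, we have
\begin{equation}\label{eq.Gauss}
G_{a,c}(x)
=\operatorname{av}_y\sum_{v\in\bL/c\bL}
 e\Bigl(\frac{aQ(v)+v\cdot(\tilde x+y)}c\Bigr)
=c^{10}\operatorname{av}_ye\Bigl(-\frac{\bar aQ(\tilde x+y)}c\Bigr).
\end{equation}
For the second equality, we complete the square and use the fact that
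$\bL/c\bL$ is a sum of ten hyperbolic planes, each with Gauss sum~$c$. In
particular, $|G_{a,c}(x)|\le c^{10}$.

Let $\tau=a/c+iz/c^2$. The Poisson summation formula and the modularity
of~$\Delta$ give
\[
\theta(\tau)=\frac{z^{-n/2}}{\sqrt D}\sum_{x\in Y\dual}G_{a,c}(x)e^{-2\pi Q(x)/z},
\qquad
\Delta(\tau)=\Bigl(\frac cz\Bigr)^{12}\Delta\Bigl(-\frac{\bar a}c+\frac iz\Bigr).
\]
Therefore, uniformly in $a$, $c$, and~$z$ with $\operatorname{Re}(1/z)\ge1$,
\[
f(\tau)=\frac{z^{\nu-1}}{c^{12}\sqrt D}
\Bigl(\,\sum_{x\text{ short}}e(\bar a/c)G_{a,c}(x)e^{2\pi m(x)/z}+O(c^{10})\Bigr).
\]
We compute $f_l=\int f(\tau)e(-l\tau)\,d\tau$ along Rademacher's path of
order~$N$, see \cite[Chapter~5]{Apostol}. The part of the path attached to
$a/c$, $c\le N$, is an arc of the circle $\operatorname{Re}(1/z)=1$ whose ends
satisfy $|z|=O(c/N)$. We integrate the error term along the chord and extend
the integrals of the main terms to the whole circle. Each operation costs
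$O(c^{-4}(c/N)^\nu)$, so that the total error is $O(N^{-2})$. With $s=1/z$, the
integrals of the main terms are
\[
\frac1i\int_{1-i\infty}^{1+i\infty}s^{-\nu-1}e^{2\pi ms+2\pi l/(c^2s)}\,ds
=\frac{(2\pi)^{\nu+1}m^\nu}{\Gamma(\nu+1)}\,\Phi_\nu\Bigl(\frac{lm}{c^2}\Bigr).
\]
Letting $N\to\infty$ and using~\eqref{eq.Gauss}, we obtain, for $l\ge0$,
\[
f_l=E\sum_{x\text{ short}}m(x)^\nu\sum_{c\ge1}
\frac{S_c(x,l)}{c^4}\,\Phi_\nu\Bigl(\frac{lm(x)}{c^2}\Bigr),
\]
where
\[
S_c(x,l):=\operatorname{av}_y\sum_{a\in(\Z/c)^\times}
e\Bigl(\frac{\bar a(1-Q(\tilde x+y))-la}c\Bigr).
\]

If $l=0$, the last sum is a Ramanujan sum, and
$S_c(x,0)=\sum_{d|c}d\mu(c/d)p_d(x)$. Hence,
$\sum_cS_c(x,0)c^{-4}=\sigma(x)/\zeta(4)$, which proves~\eqref{eq.f0}.

If $l=1$, we use $S_1=1$ and $|S_c|\le\varphi(c)$. Since
$\sum_{c\ge1}\varphi(c)c^{-4}=\zeta(3)/\zeta(4)$, we have
$\sum_{c\ge4}\varphi(c)c^{-4}<0.0235$. By~\eqref{eq.values}, the terms with
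$c\ge2$ add up, in absolute value, to at most
\[
\tfrac1{16}\cdot5.66+\tfrac2{81}\cdot2.28+0.0235\cdot1.61<0.45.\qedhere
\]
\end{proof}

\subsection{The bounds}
Put $\kappa_0:=283$, $\kappa_1:=207$, and $\kappa_j:=157$ for $j\ge2$.

\begin{corollary}\label{cor.r4}
If $Y$ is admissible and $\rank Y\le18-j$, then
\[
r_4(Y)\le24\kappa_j+(\kappa_j-24)r_2(Y)-324.
\]
In particular, $r_4(Y)\le4644$ if $Y$ is root free and $\rank Y\le17$.
\end{corollary}

\begin{proof}
The ratio of \eqref{eq.f1} to \eqref{eq.f0} is at most
$\zeta(4)(\Phi_\nu(1)+0.45)$. By~\eqref{eq.values}, this is less
than~$\kappa_j$.
\end{proof}

If $n=18$, then $\nu=4$ and $E=4\pi^5\!/(3\sqrt D)$, and \eqref{eq.f0} takes
the form
\begin{equation}\label{eq.18}
24+r_2(Y)=\frac{120\pi}{\sqrt D}\sum_x\sigma(x)\,m(x)^4.
\end{equation}
Let $S:=\sum m(x)^4$, the sum running over the \emph{nonzero} short vectors.

\begin{corollary}\label{cor.S}
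If $Y$ is admissible, root free, and of rank~$18$, then
\[
\sigma(0)+S\le\frac{\sqrt D}{5\pi}.
\]
Hence, $D\ge247$ and $E(1+S)\le24\zeta(4)<25.98$.\qed
\end{corollary}

\section{Lattices of small determinant}\label{S.small}

This section is devoted to the following statement.

\begin{theorem}\label{th.small}
Let $W$ be an admissible root free lattice of rank~$18$ and determinant
$D\le306$. Then $D=300$, and the alternating group $\mathfrak A_5$ acts
faithfully on~$W$ so that the induced action on $\discr W$ is trivial.
\end{theorem}

We fix such a lattice~$W$ and let $T$ be as in \S\,\ref{s.embedding}. By
Corollary~\ref{cor.S},
\begin{equation}\label{eq.small}
247\le D\le306,\qquad S<0.114.
\end{equation}

\subsection{The choice of a partner}

\begin{lemma}\label{lem.partner}
Either $W$ has a partner containing $2\bA_2$ or $\bA_4$, or $D\le284$ and $W$
has a partner containing $\bA_3+\bA_1$.
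\end{lemma}

\begin{proof}
Each of the three root lattices is isomorphic to its orthogonal complement
in~$\bE_8$. Thus, we need a primitive embedding of~$T$, or of another lattice
in its genus, into one of them. Recall that a definite lattice which embeds
primitively into $L\otimes\Z_p$ for all primes~$p$, where $L$ is definite of
the same sign, embeds primitively into a lattice in the genus of~$L$,
see~\cite{Kitaoka}. Both $2\bA_2$ and $\bA_4$ are unique in their genera.

The binary form $Q|_T$ has discriminant $-D$. Let $g$ be the greatest common
divisor of its coefficients; then $D/g^2\equiv0$ or $3\bmod4$.

If $p\ne3$, then $2\bA_2\otimes\Z_p\cong2\bU\otimes\Z_p$, and this lattice
contains every even binary lattice as a primitive sublattice. Over~$\Z_3$, the
form~$Q$ on $2\bA_2$ is $\langle1,1,3,3\rangle$. It represents primitively
$\langle1,1\rangle$, $\langle3,3\rangle$, and $\langle\alpha,3\beta\rangle$ for
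all units $\alpha$,~$\beta$. Hence, $T$ embeds primitively into $2\bA_2$ in
each of the following cases:
\[
D\equiv1\bmod3;\qquad D\equiv\pm3\bmod9;\qquad
3\mid g\ \text{ and }\ D/9\equiv1\bmod3.
\]

Next, $T$ embeds primitively into~$\bA_4$ if $g=1$ and $5\nmid D$. Indeed,
$\bA_4\otimes\Z_5$ has a unimodular summand of rank~$3$, which represents every
unimodular binary lattice. If $p\ne5$, then $\bA_4\otimes\Z_p$ is the sum of a
hyperbolic plane and a unimodular binary lattice~$P$. Choose a basis $e,f$ of
$T\otimes\Z_p$ such that $Q(e)$ is a unit. Send $e$ to a vector $e'\in P$ of
the same square, and send $f$ to $f'+f''$, where $f'\in P$ satisfies
$e'\cdot f'=e\cdot f$ and $f''$ is a primitive vector of the hyperbolic plane
with $Q(f'')=Q(f)-Q(f')$.

The values of~$D$ in the range~\eqref{eq.small} such that $D\equiv2\bmod3$ or
$9\mid D$ are
\[
248,\ 251,\ 260,\ 263,\ 272,\ 275,\ 284,\ 287,\ 296,\ 299\quad\text{and}\quad
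252,\ 279,\ 288.
\]
Therefore, only the following three cases remain.

\smallskip
\emph{Case 1: $D=260$ or $275$.} Here $g$ is odd and $D\not\equiv7\bmod8$, so
$Q$ is odd on at least half of $T/2T$. Thus, $p_2(0)\ge\frac12$ and
$\sigma(0)\ge\frac{17}{16}$. Corollary~\ref{cor.S} gives $D>278$, a
contradiction.

\smallskip
\emph{Case 2: $(D,g)=(252,2)$, $(288,2)$, $(288,3)$, or $(288,6)$.} For both
$p=2$ and $p=3$, there is a vector $v\in T\smallsetminus pT$ such that
$p^2\mid Q(v)$ and $v\cdot T\subset p\Z$. Indeed, if $p\mid g$, the form $Q/p$
has a nontrivial zero modulo~$p$, as its discriminant is $-63$ or $-72$ for
$p=2$, and $-32$ for $p=3$. If $p\nmid g$, then
$Q\cong\langle\alpha,\beta\rangle$ over~$\Z_p$ with $p^2\mid\beta$.

It follows that $\discr T\cong\discr W$ has an isotropic subgroup of order~$6$.
The corresponding extensions $T'\supset T$ and $W'\supset W$ have isomorphic
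discriminant forms, so $W'$ is admissible. By~\eqref{eq.18},
\[
r_2(W')\ge720\pi/\sqrt{288}-24>109.
\]
On the other hand, the homomorphism $W'\to W'\!/W\cong\Z/6$ vanishes on no
root. On an irreducible component of the root system of~$W'$, with Coxeter
number~$h'$, it is given by a weight~$\lambda$ such that $\lambda/6$ lies on no
affine mirror. Move $\lambda/6$ to the fundamental alcove. Then its product
with each simple root is at least~$\frac16$, and its product with the highest
root, which has height $h'-1$, is less than~$1$. Hence, $h'\le6$. The component
has $h'$ times as many roots as its rank, so $r_2(W')\le6\cdot18=108$, a
contradiction.

\smallskip
\emph{Case 3: $(D,g)=(272,2)$ or $(284,2)$.} There are two genera of primitive
positive forms of discriminant $-68$ and one of discriminant $-71$. Realize
$\bA_3+\bA_1$ as the set of integral vectors $(x_1,x_2,x_3;z)$ with
$\sum x_i$ even, the square being $\sum x_i^2+2z^2$. Representatives of the
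three genera are primitively embedded as follows:
\begin{align*}
[4,0,68]&\colon\quad(2,0,0;0),\ (0,7,1;3),\\
[12,4,24]&\colon\quad(2,2,2;0),\ (3,-3,2;1),\\
[4,2,72]&\colon\quad(2,0,0;0),\ (1,7,2;3).\qedhere
\end{align*}
\end{proof}

Fix a partner~$K$ given by Lemma~\ref{lem.partner} and a Niemeier lattice
$\bN\supset W\oplus K$, with Coxeter number~$h$. Let $R\subset K$ be the
sublattice generated by all roots of~$K$. It is primitive, because the roots
of~$\bE_8$ lying in a subspace generate a primitive sublattice. If
$\rank R=6$, then $D\le2^6$. Hence, $\rank R=4$ or~$5$, and $R$ is one of the
ten lattices in Table~\ref{tab}.

\begin{table}[ht]
\caption{The lattices $R$ and $\bN$, and the lower bounds on~$D$}\label{tab}
$\begin{array}{lcll}
\hline
R&\det R&\text{Root system of }\bN&\text{Respective bounds}\\\hline
\bA_5&6&4\bA_5+\bD_4,\ \ 4\bA_6&399,\ 504\\
\bD_5&4&2\bA_7+2\bD_5&456\\
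\bA_4+\bA_1&10&6\bA_4,\ \ 4\bA_5+\bD_4&400,\ 490\\
\bD_4+\bA_1&8&4\bA_5+\bD_4,\ \ 6\bD_4&420,\ 448\\
\bA_3+\bA_2&12&8\bA_3,\ \ 6\bA_4&360,\ 480\\
\bA_3+2\bA_1&16&8\bA_3,\ \ 6\bA_4&400,\ 480\\
2\bA_2+\bA_1&18&12\bA_2,\ \ 8\bA_3&324,\ 450\\\hline
\bA_4&5&6\bA_4,\ \ 4\bA_5+\bD_4,\ \ 4\bA_6&350,\ 337,\ 315\\
\bA_3+\bA_1&8&8\bA_3,\ \ 6\bA_4,\ \ 4\bA_5+\bD_4,\ \ 6\bD_4&288,\ 358,\ 293,\ 384\\
2\bA_2&9&12\bA_2,\ \ 8\bA_3,\ \ 6\bA_4&300,\ 324,\ 403\\\hline
\end{array}$
\end{table}

\subsection{The roots of $\bN$}

\begin{lemma}\label{lem.roots}
Distinct irreducible components of~$R$ lie in distinct components of the root
system of~$\bN$, and this root system is one of those listed for~$R$ in
Table~\ref{tab}.
\end{lemma}

\begin{proof}
Write a root $r\in\bN\smallsetminus K$ as $x+r_K$, where $x\in W\dual$ and
$r_K\in K\dual$. Both summands are nonzero, since $W$ is root free. Thus,
$\pm x$ are nonzero short vectors with $m(x)=\frac12r_K^2$. As $S<\frac18$, we
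conclude that $r_K^2<1$.

A nonzero vector in the dual of an irreducible root lattice has square at
least~$\frac12$. Its square is less than~$1$ only if the lattice is some
$\bA_n$, and then it equals $n/(n+1)$. Hence, $r$ is orthogonal to all
components of~$R$ but at most one, and the exceptional component is of
type~$\bA$. It follows that a component of~$R$ of type~$\bD$ is a component of
the root system of~$\bN$. The first assertion also follows, since for any two
roots of an irreducible root system there is a root orthogonal to neither.

Let $\bA_n$ be a component of~$R$. The squares of the projections of all roots
of~$\bN$ to $\bA_n\otimes\R$ add up to $2hn$, and the roots of~$\bA_n$
contribute $2n(n+1)$. Therefore, exactly $2(h-n-1)(n+1)$ roots
$r\in\bN\smallsetminus K$ are not orthogonal to~$\bA_n$. If another root~$r'$
has the same projection~$x$ as such a root~$r$, then $r-r'\in K$ has square
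less than~$4$. So $r-r'$ is a root not orthogonal to~$r$. It lies in~$\bA_n$,
and $r'$ is in the orbit of~$r$ under the Weyl group of~$\bA_n$. This orbit has
$n+1$ elements. Thus, the component $\bA_n$ accounts for $2(h-n-1)$ short
vectors with $m(x)\ge n/(2n+2)$, and distinct components account for distinct
vectors. By~\eqref{eq.small},
\[
\sum(h-n-1)\,\omega_n<0.114,\qquad\omega_n:=2\Bigl(\frac n{2n+2}\Bigr)^4,
\]
the sum running over the components $\bA_n$ of~$R$. For $n=1,\dots,5$, the
number $\omega_n$ is at least $0.0078$, $0.0246$, $0.0395$, $0.0512$, $0.0602$,
respectively. This bounds~$h$, and \eqref{eq.Niemeier} gives the list in the
table.
\end{proof}

\subsection{Free components}
Let $M$ be the orthogonal projection of~$K$ to $R^\perp\otimes\Q$. It has rank
$1$ or~$2$ and determinant $d:=D/\!\det R$. Call a component~$C$ of the root
lattice of~$\bN$ \emph{free} if it contains no component of~$R$. For a free
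component, the orthogonal projection $z\mapsto z_C$ maps $M$ to~$C\dual$. No
root of~$C$ is orthogonal to the image, as such a root would lie in~$W$. The
quadratic forms $\beta_C(z):=z_C^2$ on~$M$ satisfy
\begin{equation}\label{eq.sum}
\sum_{C\text{ free}}\beta_C(z)\le z^2.
\end{equation}
Let $w(C)$ be the square of the Weyl vector of~$C$, and define $\delta(C)$ as
follows:
\[
\begin{array}{c|cccccccc}
C&\bA_2&\bA_3&\bA_4&\bA_5&\bA_6&\bA_7&\bD_4&\bD_5\\\hline
w(C)&2&5&10&35/2&28&42&14&30\\
\delta(C)&1/3&1&14/5&14/3&7&&3&
\end{array}
\]
(The components $\bA_7$ and $\bD_5$ occur only if $\rank M=1$.) Determinants of
forms on~$M$ are computed in a basis of~$M$.

\begin{lemma}\label{lem.free}
Let $C$ be a free component. Then either
\begin{enumerate}
\item $\beta_C=b\ell^2$, where $\ell\in M\dual$ is primitive and $b\ge w(C)$, or
\item $\rank M=2$ and $\det\beta_C\ge\delta(C)$.
\end{enumerate}
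\end{lemma}

\begin{proof}
A vector of~$C\dual$ orthogonal to no root is conjugate to the sum of the Weyl
vector and a dominant weight; hence, its square is at least $w(C)$. This
gives~(1) if the image of~$M$ has rank~$1$. Assume that the image has rank~$2$.

Let $C=\bD_4$. If the image contains a vector of square~$1$, the roots
orthogonal to this vector form~$\bA_3$, and $\det\beta_C\ge w(\bA_3)=5$.
Otherwise, the minimum of the image is at least~$2$, and its determinant is at
least $\frac34\cdot2^2=3$.

Let $C=\bA_n$, so that $C\dual=\Z^{n+1}\!/\Z(1,\dots,1)$. The map $M\to C\dual$
is given by $n+1$ points of $M\dual\cong\Z^2$, which are pairwise distinct and
not collinear. By the Cauchy--Binet formula, $(n+1)\det\beta_C$ equals the sum
$\Sigma$, over all triples of these points, of the squares of the doubled areas
of the triangles. Note that $k$ collinear points and one point off their line
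contribute at least $\sum_{1\le i<j\le k}(i-j)^2$, which is $6$, $20$, $50$,
$105$ for $k=3,4,5,6$.

For three points, $\Sigma\ge1$; for four points, $\Sigma\ge4$. For five points,
$\Sigma\ge14$. Indeed, if four of them are collinear, then $\Sigma\ge20$. If a
line contains exactly three of them, then $\Sigma\ge6+6+2$. If no three are
collinear, we use the fact that two of the points are congruent modulo~$2$:
three of the ten doubled areas are even, and $\Sigma\ge19$. For six points,
either five are collinear or $3\Sigma\ge6\cdot14$, by summing over the
five-element subsets; in both cases $\Sigma\ge28$. In the same way,
$\Sigma\ge49$ for seven points.
\end{proof}

\subsection{All cases but one}
If $\rank R=5$, then \eqref{eq.sum} and Lemma~\ref{lem.free} give
\[
D\ge\det R\cdot\sum_{C\text{ free}}w(C).
\]
These are the bounds in the upper part of Table~\ref{tab}. (If $R$ can be
placed in several ways, we take the smallest value.) All of them exceed~$306$.

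Let $\rank R=4$, and let $\mu$ be the minimum of~$M$. A nonzero vector of~$M$
lifts to a vector of~$K$ whose projection to~$R\dual$ is shortest in its class
modulo~$R$. The lift is not in~$R$, so it has square at least~$4$. Hence,
\begin{equation}\label{eq.mu}
\mu\ge\tfrac{14}5,\ \tfrac52,\ \tfrac83\quad\text{for}\quad
R=\bA_4,\ \bA_3+\bA_1,\ 2\bA_2,\quad\text{respectively}.
\end{equation}
Since $D\le306$, the respective values of $2\sqrt d/\mu$ are less than $5.6$,
$5$, and $4.4$.

Assume that the root system of~$\bN$ is not $12\bA_2$. Then
$w(C)/\sqrt{\delta(C)}\ge2\sqrt d/\mu$ for each free component~$C$. Indeed, the
left hand side equals~$5$ for $C=\bA_3$, which does not occur if $R=\bA_4$, and
it exceeds $5.9$ for the other components.

Now take traces with respect to the metric of~$M$. The minimum of~$M\dual$ is
$\mu/d$. Hence, in case~(1) of Lemma~\ref{lem.free},
\[
\operatorname{tr}\beta_C\ge w(C)\mu/d\ge2\sqrt{\delta(C)/d}.
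\]
In case~(2), the same lower bound follows from the inequality of the means.
By~\eqref{eq.sum}, the traces add up to at most~$2$, so that
\[
D\ge\det R\cdot\Bigl(\,\sum_{C\text{ free}}\sqrt{\delta(C)}\Bigr)^2.
\]
These are the bounds in the lower part of Table~\ref{tab}. They contradict
$D\le306$ if $R=\bA_4$ or $2\bA_2$. If $R=\bA_3+\bA_1$, they contradict the
inequality $D\le284$ of Lemma~\ref{lem.partner}.

\subsection{The root system $12\bA_2$}
In the remaining case, $R=2\bA_2$ consists of two of the twelve components,
and \eqref{eq.sum} is an equality. Let $\gamma_1,\dots,\gamma_{10}$ be the
forms $3\beta_C$ for the ten free components. They are integral and even,
because $\bA_2\dual(3)\cong\bA_2$. We have
\begin{equation}\label{eq.mixed}
D=9d=\det\sum_i\gamma_i=\sum_i\det\gamma_i+\sum_{i<j}\{\gamma_i,\gamma_j\},
\end{equation}
where $\{\gamma,\gamma'\}:=\det(\gamma+\gamma')-\det\gamma-\det\gamma'$ is
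bilinear. For definite forms,
$\{\gamma,\gamma'\}\ge2\sqrt{\det\gamma\det\gamma'}$, with equality only if the
forms are proportional. If $\ell$ is primitive and $z$ generates its kernel,
then $\{b\ell^2,\gamma\}=b\gamma(z)$.

By Lemma~\ref{lem.free}, each $\gamma_i$ is either definite, of determinant at
least~$3$, or of the form $b\ell^2$ with $b\ge6$. Therefore, the integer
$\{\gamma_i,\gamma_j\}$ is at least $6$ if both forms are definite, at least
$12$ if exactly one is, and at least $36$ if both are degenerate and have
distinct kernels. Let $k$ be the number of degenerate forms, and let $P$ be the
number of pairs of degenerate forms with distinct kernels.
By~\eqref{eq.mixed},
\[
D\ge3(10-k)(10+3k)+36P.
\]
If $1\le k\le6$, this is at least~$336$. If $k\ge7$ and $P>0$, then $P\ge k-1$
and $D\ge324$. If $k\ge7$ and $P=0$, let $z$ generate the common kernel. Then
$\sum_i\gamma_i(z)=3z^2\ge8$ by~\eqref{eq.mu}, and $D\ge6k\cdot8\ge336$.

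Thus, $k=0$. Unless all ten forms are equal and have determinant~$3$, at least
nine of the integers $\{\gamma_i,\gamma_j\}$ exceed~$6$, and $D\ge309$. Hence,
the forms are equal, each map $M\to C\dual$ is bijective, and $D=300$.

We can now identify the free components with~$\bA_2$ so that $M$ is the
diagonal of $10\bA_2\dual$. The group $\bN/12\bA_2\subset(\Z/3)^{12}$ is the
ternary Golay code, whose nonzero weights are $6$, $9$, and~$12$. It contains a
word with ten entries equal to~$1$. This word has weight~$12$ and, after a
suitable identification of the two components of~$R$ with~$\bA_2$, it equals
$(1,\dots,1)$. The permutation group of a ternary Golay code containing this
word is the Mathieu group~$M_{11}$ in its $3$-transitive action on twelve
points, and the stabilizer of two points is~$\mathfrak A_5$, see
\cite[Chapter~10]{CS}. Hence, $\mathfrak A_5$ acts faithfully on~$\bN$,
permuting the free components and fixing $R$ and~$M$ pointwise. This action is
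trivial on~$K$. Therefore, it is faithful on~$W$ and trivial on
$\discr W\cong-\discr K$. Theorem~\ref{th.small} is proved.\qed

\section{Proofs and examples}\label{S.proofs}

We use one fact about the surface~\eqref{eq.X0}: its Mordell--Weil lattice has
rank~$18$ and determinant~$300$, see~\cite{Shioda:MWL}. (In the notation of
\cite[\S\,2]{KK}, $X_0$ is the surface $F^{(5)}$ of a pair of $2$-isogenous
curves with $j=0$ and $j=54000$. Its transcendental lattice is $[20,10,20]$.)

\subsection{Proof of Theorem~\ref{th.det}}\label{proof.det}
The frame~$W$ of~$X$ is root free and of rank~$18$. Assume that $D\le306$. By
Theorem~\ref{th.small}, we have $D=300$, and the action of $\mathfrak A_5$
on~$W$ extends to $H^2(X;\Z)$ by the identity on the orthogonal complement. The
extended action fixes the period, $O$, and~$F$. The class $O+3F$ is ample, as
all fibers are irreducible. By the global Torelli theorem
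(see~\cite{Huybrechts}), the action is induced by automorphisms of~$X$
preserving the fibration and the zero section.

The kernel of the induced action on the base acts faithfully on the generic
fiber and fixes its origin; hence, it is cyclic. Since $\mathfrak A_5$ is
simple, the kernel is trivial, and the group acts on~$\mathbb P^1$ as the
icosahedral group. Its orbits have $12$, $20$, $30$, or $60$ points, whereas
the Euler characteristics of the singular fibers add up to~$24$. Thus, there
are twelve singular fibers, each irreducible and of Euler characteristic~$2$,
that is, cuspidal. Both $A$ and $B$ in~\eqref{eq.W} vanish at the twelve
points. Hence, $A=0$, and $B$ is the icosahedral form, which is unique up to a
scalar factor and a change of coordinates. So $X\cong X_0$.\qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $W$ be the frame of~$X$.

\subsubsection{Surfaces with reducible fibers}
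Let $G=G_1\times\dots\times G_k$ be the Weyl group of~$W$, with one factor for
each reducible fiber, so that $1\le k\le12$. For $g\in G$, let $j(g)$ be the
number of nontrivial components of~$g$. The fixed sublattice $W^g$ is
admissible and has rank at most $18-j(g)$. By Lemma~\ref{lem.orbits},
Burnside's lemma, and Corollary~\ref{cor.r4},
\[
\iota(X)\le\operatorname{av}_gr_4(W^g)
\le\operatorname{av}_g\bigl(24\kappa_{j(g)}+(\kappa_{j(g)}-24)r_2(W^g)\bigr)-324.
\]
The components of~$g$ are independent, and each is nontrivial with probability
at least~$\frac12$. As $\kappa_j$ is nonincreasing, we have
\[
\operatorname{av}_g\kappa_{j(g)}\le\bar\kappa(k):=157+2^{-k}(126+50k).
\]
Next, $r_2(W^g)=\sum_i\rho_i(g_i)$, where $\rho_i(g_i)$ is the number of roots
of the $i$-th component fixed by~$g_i$. Since $G_i$ is transitive on these
roots, $\rho_i$ has average~$1$. In the term containing~$\rho_i$, replace
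$j(g)$ with the number of nontrivial components other than~$g_i$. This can only
increase the term, and it makes the two factors independent. Hence,
\begin{align*}
\iota(X)&\le24\bar\kappa(k)+k\bigl(\bar\kappa(k-1)-24\bigr)-324\\
&=3444+133k+2^{-k}(3024+1352k+100k^2).
\end{align*}
This equals $5815$ for $k=1$ and is at most $5242$ for $2\le k\le12$.

\subsubsection{Other surfaces not isomorphic to~$X_0$}
Now $W$ is root free and $\iota(X)=r_4(W)$. By Corollary~\ref{cor.r4}, we can
assume that $\rank W=18$. If there is a vector $x\in W\dual$ with
$0<x^2<\frac14$, then every square~$4$ vector $v\in W$ has $|v\cdot x|<1$ and,
hence, is orthogonal to~$x$. Then $r_4(W)=r_4(W\cap x^\perp)\le4644$. Thus, we
can also assume that $m(x)\le\frac78$ for all nonzero short vectors.

Let $m_0$ be any upper bound for $m(x)$ on these vectors. By~\eqref{eq.f1} and
Corollary~\ref{cor.S},
\begin{equation}\label{eq.final}
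\iota(X)+324\le260.57\,E+\bigl(\Phi_4(m_0)+0.45\bigr)(25.98-E).
\end{equation}
Since the nonzero short vectors come in pairs $\pm x$, they also satisfy
\[
2m(x)^4\le S\le(25.98-E)/E.
\]
Theorem~\ref{th.det} gives $D\ge307$, so $E<23.29$. Using~\eqref{eq.values},
we obtain the following bounds:
\[
\begin{array}{cccc}
\text{Range}&m_0&\Phi_4(m_0)+0.45&\text{Right hand side of \eqref{eq.final}}\\\hline
E\le20&7/8&<150&<6109\\
20\le E\le23&5/8&<46&<6131\\
23\le E\le23.29&0.51&<26&<6139
\end{array}
\]
In all three cases, $\iota(X)<5815$.

\subsubsection{The surface $X_0$}
The equality $\iota(X_0)=5820$ is due to Shioda~\cite{Shioda:MWL}; we recover
it from our estimates. Here $D=300$ and $23.557<E<23.558$. Complex
multiplication gives a free action of the sixth roots of unity on
$W\dual\smallsetminus0$. Hence, $6m(x)^4\le(25.98-E)/E$ for each nonzero short
vector, and we can take $m_0=\frac38$ in~\eqref{eq.final}. This gives
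$\iota(X_0)\le5846$. Keeping only the term $x=0$ in~\eqref{eq.f1}, we get
$\iota(X_0)+324\ge259.66\,E$, so that $\iota(X_0)\ge5793$.

The sixth roots of unity also act freely on the set of integral sections. So
does the group generated by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, where $\zeta$
is a primitive fifth root of unity: an invariant section would have
$x\in\C u^2v^2$ and $y\in\C u^3v^3$, which contradicts~\eqref{eq.X0}. Thus,
$\iota(X_0)$ is divisible by~$30$, and the only multiple of~$30$ in the range
found is $5820$.\qed

\subsection{Further remarks}

\begin{example}
Let $B$ be a binary form of degree~$12$ with no root of multiplicity $6$ or
more. Then $y^2=x^3+B$ defines an elliptic $K3$-surface, and each way of
writing~$B$ as the sum of a nonzero square and a nonzero cube gives six
integral sections. Hence, there are at most $970$ such decompositions, and this
number is attained only by the icosahedral form.
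\end{example}

\begin{remark}\label{rem.p}
The inequality $\iota(X)\le5820$ also holds for elliptic $K3$-surfaces of
finite height over an algebraically closed field of odd characteristic. Indeed,
such a surface lifts to characteristic zero with the same N\'eron--Severi
lattice, see~\cite{LM}, so its frame is the frame of a complex elliptic
$K3$-surface. Lemma~\ref{lem.orbits} holds in any characteristic, and the
quantity estimated in \S\,\ref{proof.main} is the number of orbits appearing in
that lemma.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Apostol}
T.~M.~Apostol, \emph{Modular functions and Dirichlet series in number theory},
2nd ed., Springer, 1990.

\bibitem{AEKS}
A.~Auel, P.~Engel, K.~S.~Kedlaya, and S.~Shaikh, \emph{Pointless K3 surfaces
over finite fields}, arXiv:2611.08356.

\bibitem{Bruinier}
J.~H.~Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of
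Heegner divisors}, Lecture Notes in Math., vol.~1780, Springer, 2002.

\bibitem{CS}
J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups},
3rd ed., Springer, 1999.

\bibitem{Degtyarev}
A.~Degtyarev, \emph{Conics in sextic $K3$-surfaces in $\mathbb P^4$}, Nagoya
Math. J. \textbf{246} (2022).

\bibitem{Elkies:lectures}
N.~D.~Elkies, \emph{Three lectures on elliptic surfaces and curves of high
rank}, arXiv:0709.2908.

\bibitem{Elkies:163}
N.~D.~Elkies, \emph{The $167889$ even lattices of rank $18$ and discriminant
$163$}, ANTS XVII.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem{Kitaoka}
Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Univ. Press, 1993.

\bibitem{KK}
A.~Kumar and M.~Kuwata, \emph{Elliptic K3 surfaces associated with the product
of two elliptic curves: Mordell--Weil lattices and their fields of definition},
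arXiv:1409.2931.

\bibitem{LM}
M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces
in positive characteristic}, Math. Res. Lett. \textbf{25} (2018).

\bibitem{Nikulin}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR-Izv. \textbf{14} (1980).

\bibitem{Nishiyama}
K.~Nishiyama, \emph{The Jacobian fibrations on some $K3$ surfaces and their
Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996).

\bibitem{Ohashi}
H.~Ohashi, \emph{On the MWL of some elliptic K3 surface in char.~$11$},
Kinosaki Symposium on Algebraic Geometry, 2009.

\bibitem{RZ}
H.~Rademacher and H.~S.~Zuckerman, \emph{On the Fourier coefficients of certain
modular forms of positive dimension}, Ann. of Math. (2) \textbf{39} (1938).

\bibitem{SS}
M.~Sch\"utt and T.~Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem{Shioda:MWL}
T.~Shioda, \emph{The Mordell--Weil lattice of $y^2=x^3+t^5-1/t^5-11$}, Comment.
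Math. Univ. St. Pauli \textbf{56} (2007).

\bibitem{Shioda:Groebner}
T.~Shioda, \emph{Gr\"obner basis, Mordell--Weil lattices and deformation of
singularities, I, II}, Proc. Japan Acad. Ser.~A Math. Sci. \textbf{86} (2010).

\end{thebibliography}

\end{document}
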